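\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large A Short Derivation of the Hamiltonian Hierarchies}
\centerline{\Large of Toda-type systems}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\bigskip
{\it The master symmetries and higher Poisson brackets of the finite nonperiodic Toda lattice are derived from one summation formula for the roots of consecutive minors of the Lax matrix. The same formula covers the relativistic and the $B_n$ lattices. For the full Kostant-Toda lattice the hierarchy is obtained from a space of pairs, a matrix and a vector, on which the master symmetries are the powers of the matrix. The proofs are elementary and hold in every dimension.}

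\section{INTRODUCTION}

This paper has two parts. The first treats the Toda lattice (section III) and two systems which yield to the same argument (sections IV, V). The second treats the full Kostant-Toda lattice (section VI). The aim is a short proof of the central result of Damianou's paper \cite{D}: these systems carry master symmetries $X_n$ and tensors $\pi_m$ which are tied to the traces of powers of the Lax matrix by deformation relations and Lenard relations. This is Theorem 6 of \cite{D} for the Toda lattice and Theorem 9 for the full Kostant-Toda lattice. They appear below as Theorems \ref{toda} and \ref{full}.

\smallskip
In Flaschka's variables \cite{Fl} the Toda lattice has a linear bracket, a quadratic bracket due to Adler \cite{A} and a cubic bracket due to Kupershmidt \cite{K}. Damianou \cite{D90} continued the sequence by means of master symmetries. Fernandes \cite{Fe} derived it by applying a theorem of Oevel on recursion operators to the second Poisson structure of Das and Okubo \cite{DO}. The closest work to ours is that of Faybusovich and Gekhtman \cite{FG}, which builds on Moser's spectral map \cite{M}. The spectral coordinates used below, and the diagonal form (\ref{def}) of $X_n$ and $\pi_m$, are essentially theirs. In such coordinates all the relations are evident. The work lies in showing that the coordinates are canonical for the Toda bracket and that the resulting tensors are polynomial in the original variables. In \cite{FG} the return to the Lax matrix takes separate computations with Bezoutians, the Weyl function, an $R$-matrix and auxiliary Lax equations. For the linear bracket, Cantero and Simon \cite{CS} compute the brackets of the minors by induction on their size. A passage from one size to the next also underlies the solution of the quantum lattice in \cite{KL}.

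Our contribution here is Lemma \ref{sum}. It is a telescoping sum, and it gives at once the canonical coordinates, the polynomiality, and a closed formula for every $X_n$ and $\pi_m$. No recursion operator is needed and no Jacobi identity has to be computed.

\smallskip
The full Kostant-Toda lattice was studied by Ercolani, Flaschka and Singer \cite{EFS}, who adapted the rational integrals of Deift, Li, Nanda and Tomei \cite{DLNT}. Its tri-Hamiltonian structure appears in \cite{D}, \cite{DPS}; see also \cite{DM}. In \cite{D} the proofs are left to the analogy with the classical case. We add a vector to the Lax matrix and divide by the triangular group. Several ingredients are borrowed. The pattern of the three brackets, and the use of translation and inversion to relate them, come from the $R$-matrix theory of Li and Parmentier \cite{LP} and of Oevel and Ragnisco \cite{OR}. Feh\'er and Juh\'asz \cite{FJ} obtain a quadratic Toda bracket by a similar reduction, starting from $T^*GL(n)$. The computation in Lemma \ref{jac} is the fusion identity of quasi-Poisson geometry \cite{AKM}. The use of nested subgroups to prove involution goes back to Thimm \cite{T}; for the Toda integrals see \cite{DLNT}, \cite{GS}. Everything we use from these sources is proved here.

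\smallskip
Section II fixes the conventions. Section III proves Theorem 6 of \cite{D}, with exact deformation relations in place of relations up to equivalence. Section IV gives the relativistic hierarchy for any number of particles, and section V gives Theorem 8 of \cite{D} on the $B_n$ lattice. Section VI, which is independent of sections III--V, proves Theorem 9 of \cite{D}. The higher members of these hierarchies are not unique, and we make our own choice of them. In each case we check that the first brackets are those of \cite{D}.

\section{BACKGROUND}

\subsection*{Poisson manifolds}

A skew-symmetric contravariant 2-tensor $\pi$ defines a bracket $\{F,G\}=\pi(dF,dG)$. It is {\it Poisson} if this bracket satisfies the Jacobi identity. Equivalently $[\pi,\pi]=0$, where the Schouten bracket $[\ ,\ ]$ is bilinear and symmetric on 2-tensors. Two Poisson tensors are {\it compatible} if their Schouten bracket vanishes. Every 2-tensor on a surface is Poisson, and a product of Poisson manifolds is Poisson.

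We write $\pi\nabla G$ for the vector field $F\mapsto\{F,G\}$. For any vector field $X$ the Leibniz rule gives
\begin{equation}\label{leib}
(L_X\pi)\nabla G=[X,\pi\nabla G]-\pi\nabla(XG)\ .
\end{equation}

\subsection*{Master symmetries}

Each system below has a Lax matrix $L$ and a linear bracket $\pi_1$. We put
\[
H_l=\frac1l\tr L^l ,\qquad \chi_l=\pi_1\nabla H_l\qquad(l\ge1)\ .
\]
The equations of motion are given by $\chi_2$. A {\it master symmetry} is a vector field $Z$ such that $[Z,\chi_2]$ is nonzero and commutes with $\chi_2$. Following \cite{D}, a 2-tensor is {\it trivial} if every $H_l$ is a Casimir for it, and two tensors are {\it equivalent} if their difference is trivial. The expression $lH_l$ means $\tr L^l$ also for $l=0$. The symbols $\pi_0$ and $\chi_0$ will occur only with coefficient zero.

\section{THE TODA LATTICE}

\subsection*{Definition of the system}

Let $L$ be the symmetric tridiagonal matrix with diagonal $b_1,\dots,b_N$ and off-diagonal $a_1,\dots,a_{N-1}$. The three classical brackets are the following, all others being zero:
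\begin{equation}\label{table}
\begin{array}{l|ccc}
 &\mbox{linear}&\mbox{quadratic}&\mbox{cubic}\\ \hline
\{a_i,a_{i+1}\}&0&\frac12a_ia_{i+1}&a_ia_{i+1}b_{i+1}\\
\{a_i,b_i\}&-a_i&-a_ib_i&-a_ib_i^2-a_i^3\\
\{a_i,b_{i+1}\}&a_i&a_ib_{i+1}&a_ib_{i+1}^2+a_i^3\\
\{a_i,b_{i+2}\}&0&0&a_ia_{i+1}^2\\
\{a_{i+1},b_i\}&0&0&-a_i^2a_{i+1}\\
\{b_i,b_{i+1}\}&0&2a_i^2&2a_i^2(b_i+b_{i+1})
\end{array}
\end{equation}

Adjoin a variable $a_N$, which does not occur in $L$, and extend the linear bracket by $\{a_N,b_N\}=-a_N$. On the set where all $a_k>0$ put
\[
s_k=b_1+\dots+b_k,\qquad t_k=\log a_k\qquad(1\le k\le N)\ .
\]
These are canonical coordinates for the linear bracket: $\{s_k,t_j\}=\delta_{kj}$ and $\{s_k,s_j\}=\{t_k,t_j\}=0$.

Call a tensor {\it polynomial} if its components in the coordinates $(s,t)$ are polynomials in $b_1,\dots,b_N,a_1,\dots,a_{N-1}$. The exterior derivative of a polynomial form is polynomial. A polynomial contravariant tensor does not depend on $a_N$. It therefore projects to the space of matrices $L$, where its components in the variables $(a,b)$ are polynomials. Identities between such tensors survive the projection and then hold for all real $a,b$.

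\subsection*{A summation formula}

Let $L_k$ be the upper left $k\times k$ block of $L$. Put $P_k(\lambda)=\det(\lambda-L_k)$ and $P_0=1$, so that
\begin{equation}\label{rec}
P_{k+1}=(\lambda-b_{k+1})P_k-a_k^2P_{k-1}\ .
\end{equation}
The roots of $P_k$ are real and simple, as for any Jacobi matrix. By (\ref{rec}), consecutive $P_k$ have no common root. Let $\lambda_1<\dots<\lambda_N$ be the eigenvalues of $L$, and define
\[
y_i=t_N+\tfrac12\log|P_{N-1}(\lambda_i)|,\qquad
\alpha_m=\sum_{i=1}^N\lambda_i^m\,dy_i\qquad(m\ge0)\ .
\]

\begin{lemma}\label{sum}
The form $\alpha_m$ is polynomial. Explicitly,
\begin{equation}\label{alpha}
\alpha_m=\sum_{k=1}^N\tr L_k^m\,dt_k+\frac12\sum_{k=1}^{N-1}\sum_{r=1}^m
\Big(\tr L_k^{m-r}\,dH_r(L_{k+1})-\tr L_{k+1}^{m-r}\,dH_r(L_k)\Big)\ .
\end{equation}
\end{lemma}

\pf Let $\alpha^{(k)}$ be the form $\alpha_m$ built from $L_k$ and $t_k$. Let $\mu_j$ be the roots of $P_k$ and $\nu_i$ those of $P_{k+1}$. By definition,
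\[
\alpha^{(k+1)}=\tr L_{k+1}^m\,dt_{k+1}+\frac12\sum_{i,j}\nu_i^m\,d\log|\nu_i-\mu_j|\ .
\]
By (\ref{rec}) we have $a_k^2P_{k-1}(\mu_j)=-P_{k+1}(\mu_j)$, and so
\[
\alpha^{(k)}=\frac12\sum_{i,j}\mu_j^m\,d\log|\nu_i-\mu_j|\ .
\]
On subtracting, the poles cancel:
\[
\alpha^{(k+1)}-\alpha^{(k)}=\tr L_{k+1}^m\,dt_{k+1}
+\frac12\sum_{i,j}\frac{\nu_i^m-\mu_j^m}{\nu_i-\mu_j}\,(d\nu_i-d\mu_j)\ .
\]
Expand the quotient as $\sum_{r=1}^m\nu_i^{r-1}\mu_j^{m-r}$ in front of $d\nu_i$, and symmetrically in front of $d\mu_j$. Summing over $k$, with $\alpha^{(1)}=b_1^m\,dt_1$, gives (\ref{alpha}). \eop

For $m\ge1$ put $\omega_m=\frac1m\,d\alpha_m=\sum_i\lambda_i^{m-1}d\lambda_i\wedge dy_i$. Differentiating (\ref{alpha}) we obtain
\begin{equation}\label{omega}
\omega_m=\sum_{k=1}^NdH_m(L_k)\wedge dt_k+\frac12\sum_{k=1}^{N-1}\sum_{r=1}^{m-1}dH_r(L_k)\wedge dH_{m-r}(L_{k+1})\ .
\end{equation}
For $m=1$ this says that $\sum d\lambda_i\wedge dy_i=\sum ds_k\wedge dt_k$. Hence $(\lambda,y)$ are canonical coordinates for the linear bracket near every point.

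\subsection*{Master symmetries and higher brackets}

For $n\ge-1$ and $m\ge1$ define
\begin{equation}\label{def}
X_n=\sum_i\lambda_i^{n+1}\frac{\p}{\p\lambda_i},\qquad
\pi_m=\sum_i\lambda_i^{m-1}\frac{\p}{\p\lambda_i}\wedge\frac{\p}{\p y_i}\ .
\end{equation}
We have just seen that $\pi_1$ is the linear bracket.

\begin{theorem}\label{toda}
The $X_n$ and $\pi_m$ project to tensors on the space of matrices $L$ with polynomial components, and $\pi_1,\pi_2,\pi_3$ are the brackets (\ref{table}). They satisfy:

\smallskip\noindent
i) The $\pi_m$ are Poisson and pairwise compatible.

\smallskip\noindent
ii) The $H_l$ are in involution with respect to every $\pi_m$.

\smallskip\noindent
iii) $X_n(H_l)=(n+l)H_{n+l}$.

\smallskip\noindent
iv) $L_{X_n}\pi_m=(m-n-2)\pi_{n+m}$ and $[X_n,X_m]=(m-n)X_{n+m}$.

\smallskip\noindent
v) $[X_n,\chi_l]=(l-1)\chi_{n+l}$.

\smallskip\noindent
vi) $\pi_m\nabla H_l=\pi_{m-1}\nabla H_{l+1}$ for $m\ge2$.
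\end{theorem}

\pf In the coordinates $(\lambda,y)$ one sees that
\begin{equation}\label{raise}
X_n(F)=\pi_1(dF,\alpha_{n+1}),\qquad
\pi_m(dF,dG)=\omega_m(\pi_1\nabla F,\pi_1\nabla G)\ .
\end{equation}
Since $\pi_1$ is constant in the coordinates $(s,t)$, Lemma \ref{sum} shows that $X_n$ and $\pi_m$ are polynomial. So it suffices to check {\it i)--vi)} in the coordinates $(\lambda,y)$.

A linear combination of the $\pi_m$ has the form $\sum_i f(\lambda_i)\,\p_{\lambda_i}\wedge\p_{y_i}$. This is a product of structures on surfaces, which proves {\it i)}. Since $H_l=\frac1l\sum\lambda_i^l$, we have {\it iii)} and
\[
\pi_m\nabla H_l=-\sum_i\lambda_i^{m+l-2}\p_{y_i}=\chi_{m+l-1}\ ,
\]
which gives {\it ii)} and {\it vi)}. Statements {\it iv)} and {\it v)} are the one-variable identities
\[
[\lambda^{n+1}\p_\lambda,\lambda^{k}\p_\lambda]=(k-n-1)\lambda^{n+k}\p_\lambda,\qquad
[\lambda^{n+1}\p_\lambda,\lambda^{l-1}\p_y]=(l-1)\lambda^{n+l-1}\p_y\ .
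\]

It remains to read off $\pi_2$ and $\pi_3$. We have $\pi_1\nabla s_k=-\p_{t_k}$ and $\pi_1\nabla t_k=\p_{s_k}=\p_{b_k}-\p_{b_{k+1}}$ for $k<N$. Also
\[
H_2(L_k)=\tfrac12\sum_{i\le k}b_i^2+\sum_{i<k}a_i^2,\qquad
H_3(L_k)=\tfrac13\sum_{i\le k}b_i^3+\sum_{i<k}a_i^2(b_i+b_{i+1})\ .
\]
Substituting in (\ref{omega}) and (\ref{raise}) gives
\[
\begin{array}{l|cc}
 &\pi_2&\pi_3\\ \hline
\{t_k,t_j\},\ k<j<N&\frac12\delta_{j,k+1}&b_j\,\delta_{j,k+1}\\
\{s_k,s_j\},\ k<j&2a_k^2&2a_k^2(b_k+b_{k+1})\\
\{s_k,t_j\},\ j<N&\p_{s_j}H_2(L_k)&\p_{s_j}H_3(L_k)+a_k^2(\delta_{kj}+\delta_{k,j-1})
\end{array}
\]
With $b_k=s_k-s_{k-1}$ and $a_k=e^{t_k}$, these are the entries of (\ref{table}). \eop

\noindent{\it Remark:} By (\ref{alpha}) and (\ref{raise}), $X_{-1}=\sum\p_{b_k}$ and $X_0$ is the Euler field. The field $X_1+\frac{N+2}2\chi_2$ has components
\[
\dot a_k=-ka_kb_k+(k+2)a_kb_{k+1},\qquad
\dot b_k=(2k+3)a_k^2+(1-2k)a_{k-1}^2+b_k^2\ ,
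\]
where $a_0=a_N=0$. This is the field called $X_1$ in \cite{D}. The added term is harmless, because $\chi_2$ preserves every $H_l$, $\chi_l$ and $\pi_m$.

\section{RELATIVISTIC TODA SYSTEMS}

For Ruijsenaars' lattice \cite{R}, in the variables of \cite{D}, the Lax matrix has entries $L_{ij}=a_i+b_i$ for $j\le i$ and $L_{i,i+1}=a_i$, with $a_N$ replaced by zero. The other entries vanish. The linear bracket is
\[
\{a_i,b_i\}=-a_i,\qquad\{a_i,b_{i+1}\}=a_i,\qquad\{b_i,b_{i+1}\}=-a_i\ .
\]
Let $L_k$ be the Lax matrix for $k$ particles, and adjoin $a_N$ as before. Then $s_k=\tr L_k$ and $t_k=\log a_k$ are canonical coordinates. Subtracting from each column of $\lambda-L_k$ the next one leaves a tridiagonal matrix, whence
\[
P_{k+1}=(\lambda-b_{k+1})P_k-\lambda a_kP_{k-1}\ .
\]
We work on the open set where the $b_i$ are distinct and nonzero and the $a_i$ are small and positive. There the roots of each $P_k$ are real, simple and nonzero, and consecutive $P_k$ have no common root. Put $y_i=t_N+\log|\lambda_iP_{N-1}(\lambda_i)|$.

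\begin{theorem}
With these $y_i$, formulas (\ref{def}) for $n\ge0$ and $m\ge1$ define tensors with polynomial components on the relativistic phase space. The tensor $\pi_1$ is the linear bracket, and i)--vi) of Theorem \ref{toda} hold.
\end{theorem}

\pf Now $a_k\mu_jP_{k-1}(\mu_j)=-P_{k+1}(\mu_j)$. For $m\ge1$ the proof of Lemma \ref{sum} therefore gives (\ref{alpha}) with two changes: the factor $\frac12$ is absent, and the exact form $\sum_{k=1}^N dH_m(L_k)$ is added. Thus $\alpha_m$ is polynomial and $d\alpha_1=\sum ds_k\wedge dt_k$. The proof of polynomiality and of {\it i)--vi)} in Theorem \ref{toda} used nothing else. \eop

\noindent{\it Remark:} For $m=2$, formula (\ref{raise}) gives the quadratic bracket
\[
\{a_i,a_{i+1}\}=a_ia_{i+1},\qquad\{a_i,b_i\}=-a_ib_i,\qquad\{a_i,b_{i+1}\}=a_ib_{i+1}
\]
and the field $X_1$ of \cite{D}. By {\it iv)}, $\pi_3=-L_{X_1}\pi_2$ is then the cubic bracket of \cite{D}.

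\section{THE TODA SYSTEM OF TYPE $B_n$}

Here $L$ is the Jacobi matrix of size $N=2n+1$ with diagonal $b_1,\dots,b_n,0,-b_n,\dots,-b_1$ and off-diagonal $a_1,\dots,a_n,-a_n,\dots,-a_1$. The off-diagonal signs can be removed by conjugation, and we remove them. The linear bracket $\pi_1^B$ is given by the first column of (\ref{table}), with indices at most $n$. Let $\pi_3^B$ be given in the same way by the last column, except that
\[
\{a_n,b_n\}=-a_nb_n^2-2a_n^3\ .
\]
As in \cite{DF}, we regard this system as the fixed set of a reflection of the Toda lattice.

\begin{theorem}
The tensor $\pi_3^B$ is Poisson and compatible with $\pi_1^B$. With ${\cal R}=\pi_3^B(\pi_1^B)^{-1}$, the tensors $\pi_{2j+1}^B={\cal R}^j\pi_1^B$ are polynomial of degree $2j+1$, Poisson and pairwise compatible. The $H_{2l}$ are in involution with respect to all of them, and $\pi_{m+2}^B\nabla H_{2l}=\pi_m^B\nabla H_{2l+2}$.
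\end{theorem}

\pf In the space of section III put $q_k=t_k+\dots+t_N$, so that $\omega_1=\sum db_k\wedge dq_k$. The subspace $\Sigma$ defined by $b_{N+1-k}=-b_k$ and $q_{N+1-k}=-q_k$ is the $B_n$ phase space, and $\frac12\omega_1|_\Sigma$ is the symplectic form of $\pi_1^B$. On $\Sigma$ the matrix $L$ is conjugate to $-L$, so $\lambda_{N+1-i}=-\lambda_i$. Hence for odd $m$
\[
\tfrac12\omega_m|_\Sigma=\sum_{i=1}^n\lambda_i^{m-1}d\lambda_i\wedge dz_i,\qquad z_i=\tfrac12(y_i-y_{N+1-i})\ .
\]
Thus $(\lambda_i,z_i)_{i\le n}$ are canonical coordinates on $\Sigma$. The tensors $\sum_{i\le n}\lambda_i^{m-1}\p_{\lambda_i}\wedge\p_{z_i}$, for odd $m$, are obtained from $\frac12\omega_m|_\Sigma$ as in (\ref{raise}), so they are polynomial of degree $m$. They are Poisson and compatible, and satisfy the involution and Lenard relations, exactly as in Theorem \ref{toda}. Each is obtained from the previous one by the operator with eigenvalues $\lambda_i^2$.

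It remains to identify the member $m=3$. The Hamiltonian fields of $b_k$ and $t_k$ on $\Sigma$ are the restrictions of those of $b_k-b_{N+1-k}$ and $t_k+t_{N-k}$ in the large space. By (\ref{raise}), their cubic brackets are one half of the cubic brackets (\ref{table}) of these combinations. The two halves of the lattice contribute equally. They interact only in the bracket of $t_n$ with $b_n$, where the terms $\frac12\{t_{n+1},b_n\}-\frac12\{t_n,b_{n+2}\}=-a_n^2$ are added. The result is $\pi_3^B$. \eop

\section{THE FULL KOSTANT-TODA LATTICE}

\subsection*{Definition of the system}

Let $M$ be the set of real or complex $n\times n$ matrices $X$ with $x_{i,i+1}=1$ and $x_{ij}=0$ for $j>i+1$. The Lax matrix is $X$. Let $\mathfrak b$ and $\mathfrak n$ be the upper triangular and the strictly upper triangular matrices. A function $F$ on $M$ has a gradient $\nabla F\in\mathfrak b$, defined by $dF=\tr(\nabla F\,dX)$. The linear bracket is
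\begin{equation}\label{lin}
\{F,G\}_1=\tr\big(X[\nabla F,\nabla G]\big)\ .
\end{equation}
For $0\le k<n/2$, let $\Delta_k(X,\lambda)$ be the determinant of $X-\lambda$ with its first $k$ rows and last $k$ columns deleted, and write
\[
\Delta_k=E_{0k}\lambda^{n-2k}+\dots+E_{n-2k,k}\ .
\]
The {\it rational invariants} are the ratios $I_{rk}=E_{rk}/E_{0k}$. The $H_l$ are polynomials in the $I_{r0}$.

\subsection*{A space of pairs}

Let $W$ be the space of pairs $(A,v)$, where $A$ is any $n\times n$ matrix and $v$ is a row vector. The invertible upper triangular matrices act by $(A,v)\mapsto(gAg^{-1},vg^{-1})$. We place $M$ in $W$ by $X\mapsto(X,e)$, where $e=(1,0,\dots,0)$.

\begin{lemma}\label{slice}
Given $X\in M$, a matrix $Z$ and a row $w$, there is a unique $Y\in\mathfrak b$ such that $eY=w$ and $Z+[Y,X]$ is lower triangular. Its entries are polynomials in $X$, $Z$, $w$.
\end{lemma}

\pf The first row of $Y$ is $w$. For $j>i$, the $(i,j)$ entry of $Z+[Y,X]$ is $-Y_{i+1,j}$ plus a polynomial in $X$, $Z$ and the first $i$ rows of $Y$. So the rows are determined one after another. \eop

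The vectors $([Y,X],-eY)$ are those tangent to the orbit of $(X,e)$. The lemma thus says that $M$ and the orbit have complementary tangent spaces, and that $(Z,w)$ projects to $Z+[Y,X]$. Consequently every function on $M$ extends locally, in a unique way, to an invariant function on $W$. Invariant vector fields and 2-tensors on $W$ induce such objects on $M$. This preserves brackets, Lie derivatives and polynomiality.

For functions $F,G$ on $W$ write
\[
dF=\tr(\xi\,dA)+(dv)\,u,\qquad dG=\tr(\eta\,dA)+(dv)\,u'\ ,
\]
where $u,u'$ are columns. If $F$ is invariant, then $\tr(([A,\xi]-uv)Y)=0$ for all $Y\in\mathfrak b$, that is,
\begin{equation}\label{inv}
m_F:=[A,\xi]-uv\in\mathfrak n\ .
\end{equation}

\subsection*{Master symmetries and higher brackets}

Let $V_i=(A^{i+1},0)$ for $i\ge-1$. Put $\psi_1(\eta)=\eta$, $\psi_2(\eta)=\frac12(A\eta+\eta A)$ and $\psi_3(\eta)=A\eta A$, and define
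\begin{equation}\label{Pi}
\begin{array}{ll}
\Pi_j(F,G)=v\psi_j(\eta)u-v\psi_j(\xi)u'-\tr\big([A,\xi]\psi_j(\eta)\big),&j=1,2,3,\\[1mm]
\Pi_j(F,G)=vA^{j-1}(\eta u-\xi u'),&j\ge4\ .
\end{array}
\end{equation}
The $\Pi_j$ are skew-symmetric, and the $V_i$ and $\Pi_j$ are invariant and polynomial. Let $X_i$ and $\pi_j$ be the polynomial tensors which they induce on $M$.

The tensor $\pi_1$ is indeed (\ref{lin}). To see this, let $F,G$ be invariant. At $(X,e)$ write $\xi=\xi_++\xi_-$, where $\xi_+=\nabla F\in\mathfrak b$ and $\xi_-$ is strictly lower triangular, and split $\eta$ likewise. Then
\[
[\xi_+,\eta_+]=[\xi,\eta_+]+[\xi_+,\eta]-[\xi,\eta]+[\xi_-,\eta_-]\ .
\]
Multiply by $X$ and take traces. By (\ref{inv}) the first term gives $\tr(ue\,\eta_+)=e\eta u$, and similarly the second gives $-e\xi u'$. The last gives zero, since $[\xi_-,\eta_-]$ lies below the first subdiagonal. The sum is $\Pi_1(F,G)$.

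Only one Jacobi identity requires a computation.

\begin{lemma}\label{jac}
The tensor $\pi_2$ is Poisson.
\end{lemma}

\pf For a constant matrix $z$ consider the vector fields $D^1_z=(zA,0)$, $D^2_z=(0,-vz)$ and $D^3_z=(-Az,0)$. They satisfy $[D^i_z,D^j_w]=-\delta_{ij}D^i_{[z,w]}$. Moreover $D^i_zF=\tr(zF_i)$, where
\[
F_1=A\xi,\qquad F_2=-uv,\qquad F_3=-\xi A,\qquad F_1+F_2+F_3=m_F\ .
\]
With $\epsilon_{ij}=\operatorname{sign}(j-i)$, formula (\ref{Pi}) reads
\[
2\Pi_2(F,G)=\sum_{i,j}\epsilon_{ij}\tr(F_iG_j)\ .
\]
Form the Jacobi sum of this bracket for invariant $F,G,K$. The terms in which $G$ is differentiated twice combine into commutators of the fields $D$, and they add up to $-\sum\epsilon_{ji}\epsilon_{jk}\tr(F_i[G_j,K_k])$. The terms for $F$ and $K$ are its cyclic images. Now
\[
\epsilon_{ij}\epsilon_{ik}+\epsilon_{ji}\epsilon_{jk}+\epsilon_{ki}\epsilon_{kj}
\]
equals $0$ if $i=j=k$ and equals $1$ otherwise. So the Jacobi sum is
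\[
\sum_{i=1}^3\tr\big(F_i[G_i,K_i]\big)-\tr\big(m_F[m_G,m_K]\big)\ .
\]
The last trace vanishes by (\ref{inv}). The terms $i=1$ and $i=3$ cancel by cyclicity of the trace. The term $i=2$ vanishes because $\tr(uv\,u'v\,u''v)=(vu)(vu')(vu'')$ is symmetric. \eop

We can now collect the properties of the hierarchy.

\begin{theorem}\label{full}
The polynomial vector fields $X_i$, $i\ge-1$, and the polynomial tensors $\pi_j$, $j\ge1$, on $M$ satisfy:

\smallskip\noindent
i) $\pi_1,\pi_2,\pi_3$ are Poisson and pairwise compatible.

\smallskip\noindent
ii) All the $H_l$ and all the rational invariants $I_{rk}$ are in involution with respect to every $\pi_j$.

\smallskip\noindent
iii) $X_i(H_l)=(i+l)H_{i+l}$.

\smallskip\noindent
iv) $L_{X_i}\pi_j=(j-i-2)\pi_{i+j}$ up to equivalence. This is an equality for $i=1$ and $j\le3$.

\smallskip\noindent
v) $[X_i,\chi_l]=(l-1)\chi_{i+l}$.

\smallskip\noindent
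vi) $\pi_j\nabla H_l=\pi_{j-1}\nabla H_{l+1}$ for $j\ge2$.

\smallskip\noindent
vii) $\det X$ is a Casimir for $\pi_2$, and $\tr X^{-1}$ is a Casimir for $\pi_3$.
\end{theorem}

\pf {\it The relations.} The extension of $H_l$ is $\frac1l\tr A^l$, which gives {\it iii)}. For this function $\eta=A^{l-1}$ and $u'=0$, so by (\ref{Pi})
\[
\Pi_j\nabla H_l=(0,\,vA^{j+l-2})\ .
\]
Hence $\pi_j\nabla H_l=\chi_{j+l-1}$, which gives {\it vi)}. The commutator of $(A^{i+1},0)$ with $(0,vA^{l-1})$ is $(l-1)(0,vA^{i+l-1})$, which is {\it v)}. By (\ref{leib}),
\[
(L_{X_i}\pi_j)\nabla H_l=\big((j+l-2)-(i+l)\big)\chi_{i+j+l-1}=(j-i-2)\,\pi_{i+j}\nabla H_l\ ,
\]
which is {\it iv)} up to equivalence. In the same way $\Pi_2\nabla\log\det A=(0,v)$ and $\Pi_3\nabla\tr A^{-1}=(0,-v)$. These fields are generated by scalar matrices, so they are tangent to the orbits and induce zero on $M$. This proves {\it vii)}.

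\smallskip
{\it Translation and inversion.} Substituting $A+c$ for $A$ turns $\Pi_3$ into $\Pi_3+2c\Pi_2+c^2\Pi_1$ and $\Pi_2$ into $\Pi_2+c\Pi_1$, and it fixes $\Pi_1$. So $L_{V_{-1}}\Pi_j=(j-1)\Pi_{j-1}$ for $j\le3$.

The substitution $A\mapsto A^{-1}$ replaces $\xi$ by $-A\xi A$. It leaves $[A,\xi]$ unchanged and turns $\psi_j(\xi)$ into $-\psi_{4-j}(\xi)$. So it takes $\Pi_j$ to $-\Pi_{4-j}$, and it takes $V_{-1}$ to $-V_1$. Therefore $L_{V_1}\Pi_j=(j-3)\Pi_{j+1}$ for $j\le3$, which completes {\it iv)}.

The tensor $\Pi_1$ is, up to sign, the Lie-Poisson tensor of the affine Lie algebra, whose bracket is $[(\xi,u),(\eta,u')]=([\xi,\eta],\xi u'-\eta u)$. By inversion and continuity $\Pi_3$ is Poisson. By translation $\pi_3+2c\pi_2+c^2\pi_1$ is Poisson for every $c$. Comparing powers of $c$ and using Lemma \ref{jac}, we find that all the Schouten brackets of $\pi_1,\pi_2,\pi_3$ vanish. This proves {\it i)}.

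\smallskip
{\it Involution.} Let $\mathfrak p_k\supset\mathfrak b$ be the algebra of block upper triangular matrices with diagonal blocks of sizes $k,n-2k,k$. Conjugating $A$ by an invertible element of $\mathfrak p_k$ multiplies $\Delta_k(A,\lambda)$ by a factor independent of $A$ and $\lambda$. So $F=I_{rk}(A)$ is the invariant extension of $I_{rk}$. It has $u=0$, and
\begin{equation}\label{par}
\tr\big([A,\xi]\,Y\big)=0\qquad\mbox{for all $Y$ in the span of $\mathfrak p_k$ and $A$}\ .
\end{equation}
For $j\ge4$ any two functions of $A$ alone commute, by (\ref{Pi}). So let $j\le3$ and $l\ge k$. Fix $\lambda$ with $\Delta_l(A,\lambda)\ne0$, and take $G=\log\Delta_l(A,\lambda)$. Write
\[
Z=A-\lambda=\begin{pmatrix}Z_1&Z_2\\Z_0&Z_3\end{pmatrix},\qquad\mbox{so that}\qquad
\eta=\begin{pmatrix}0&Z_0^{-1}\\0&0\end{pmatrix},
\]
where $Z_0$ is the square block of size $n-l$. The first $l$ columns and the last $l$ rows of $\eta$ vanish, so $\eta\in\mathfrak p_k$. The matrices
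\[
Z\eta=\begin{pmatrix}0&*\\0&1\end{pmatrix},\qquad
\eta Z=\begin{pmatrix}1&*\\0&0\end{pmatrix},\qquad
Z-Z\eta Z=\begin{pmatrix}0&Z_2-Z_1Z_0^{-1}Z_3\\0&0\end{pmatrix}
\]
are upper triangular, the last one because its nonzero block has size $l<n/2$. Each $\psi_j(\eta)$ is a linear combination of $\eta$, $Z\eta$, $\eta Z$ and $Z\eta Z$. So (\ref{par}) gives $\Pi_j(F,G)=0$. As this holds for all but finitely many $\lambda$, the function $F$ commutes with every coefficient of $\Delta_l$, and hence with their ratios. This proves {\it ii)}. \eop

\noindent{\it Remark:} The master symmetries in \cite{D} are $\dot X=X^{i+1}+[Y,X]$ for $i=1,2$, with $Y\in\mathfrak b$ having first row $eX^i$. By the uniqueness in Lemma \ref{slice} they are our $X_i+\chi_{i+1}$, and the added term affects none of {\it iii)--v)}. The field $\chi_2=\pi_1\nabla H_2=\pi_2\nabla H_1$ preserves $\pi_1$ and $\pi_2$. So, by the exact case of {\it iv)}, the quadratic and cubic brackets of \cite{D} are our $\pi_2$ and $\pi_3$ up to normalization. For $j\ge4$ the relations determine $\pi_j$ only up to equivalence. We have chosen the representative (\ref{Pi}) so that the rational invariants commute for these tensors as well.

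\end{document}
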